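\documentclass[10pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ot}{\tilde{\mathcal{O}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}

\title{Integral Quickest Transshipments with Few Minimum Cost Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The best published strongly polynomial bound for the integral quickest transshipment problem is $\Ot(m^2k^5+m^4k^2)$, for networks with $n$ nodes, $m$ arcs and $k$ terminals. Recent progress on submodular function minimization lowers it to $\Ot(m^2k^4+m^4k^2)$. We give a Las Vegas algorithm with expected runtime $\Ot(m^2k^3+m^2nk)$.\footnote{$\Ot$ hides factors polylogarithmic in $m$.} This is also below the best bound known for fractional solutions. The optimal time horizon alone is found in expected time $\Ot(m^2nk)$. If logarithmic dependence on the input numbers is allowed, we reduce the number of minimum cost flow computations to $k^2$ up to logarithmic factors, which is what the best known feasibility test for a single time horizon uses.
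\end{abstract}

\section{Introduction}

In a flow over time, each arc limits the rate at which flow may enter it and delays that flow by a transit time. Ford and Fulkerson~\cite{FF62} showed that one static minimum cost flow yields a maximum flow over time. The \emph{quickest flow problem} prescribes the amount to be sent from a source to a sink and minimizes the time horizon. Its best strongly polynomial bound, $\Ot(m^2n)$, is due to Saho and Shigeno~\cite{SS17}.

The \emph{quickest transshipment problem} has $k$ sources and sinks in total, each with its own supply or demand; see~\cite{Sku23} for a survey. Hoppe and Tardos~\cite{HT00} gave the first strongly polynomial algorithm, and its solutions are integral. Schl\"oter, Skutella and Tran~\cite{SST22} compute the optimal horizon and a fractional solution in $\Ot(m^2k^5+m^3k^3+m^3n)$ time. Kamiyama~\cite{Kam26} recently gave a simpler but slower method for the horizon.

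For integral solutions, Anapolska, van den Boom, B\"using and Gersing~\cite{ABBG25} accelerated the parametric searches of Hoppe and Tardos and obtained $\Ot(m^2k^5+m^4k^2)$. Since then, Ene and Nguyen~\cite{EN26} have shown how to minimize a submodular function on $k$ elements with $\Oh(k^2\log k)$ evaluations. Substituting their algorithm turns the bound of~\cite{ABBG25} into $\Ot(m^2k^4+m^4k^2)$, and the bound of~\cite{SST22} for the horizon into $\Ot(m^2k^4+m^3k^2+m^3n)$. To our knowledge, these are the best bounds available.

\subsection*{Our Contribution}

We compute an integral quickest transshipment with an expected number of $\Ot(k^3+nk)$ minimum cost flow computations, and in expected time
\[
\Ot(m^2k^3+m^2nk)
\]
(Theorem~\ref{thm:main}). For a constant number of terminals, the bound drops from $\Ot(m^4)$ to $\Ot(m^2n)$, matching that for quickest flows. The optimal integral horizon takes only $\Ot(m^2nk)$ expected time (Theorem~\ref{thm:horizon}). There are three ingredients.
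\begin{itemize}
\item A parametric minimum cost flow search needs only $\Ot(n)$ minimum cost flows (Section~\ref{sec:locate}). This replaces the step that costs $\Ot(m^4)$ in~\cite{ABBG25}.
\item A single run of a cutting plane method handles a whole monotone family of submodular functions (Section~\ref{sec:parametric}).
\item Terminals can be split so that every submodular minimization makes permanent progress (Section~\ref{sec:strong}). Thus $\Oh(k)$ minimizations suffice, instead of $\Oh(k^2)$.
\end{itemize}
The natural target is to construct an integral solution with no more minimum cost flows than the $\Ot(k^2)$ used to test one horizon for feasibility. Theorem~\ref{thm:weak} reaches this target up to logarithmic factors in the input numbers. The algorithm of Hoppe and Tardos with binary search needs about $k^3$. We do not reach the target in strongly polynomial time.

\section{Preliminaries}

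A \emph{dynamic network} is a weakly connected digraph $G=(V,A)$ with positive integer capacities $u_a$ and nonnegative integer transit times $\tau_a$. The \emph{terminals} $S=S^+\cup S^-$ have integer balances, with $b>0$ on the sources $S^+$, $b<0$ on the sinks $S^-$, and $b(S)=0$. We write $n=|V|$, $m=|A|$ and $k=|S|$, so $2\le k\le n\le m+1$. We also put
\[
U=\sum_{a\in A}u_a,\qquad L=U+\sum_{a\in A}\tau_a+\sum_{s\in S}|b(s)|.
\]

A \emph{flow over time} with integer horizon $T$ is a flow in the \emph{time-expanded network}. This network has nodes $(v,\theta)$ for $\theta=0,\dots,T-1$, and for every $a=(v,w)$ it has arcs of capacity $u_a$ from $(v,\theta)$ to $(w,\theta+\tau_a)$. The net outflow must be nonnegative at copies of sources, nonpositive at copies of sinks, and zero elsewhere. In particular, flow never waits at intermediate nodes. The flow is a \emph{transshipment} if the net outflows at the copies of each terminal $s$ add up to $b(s)$. Reading step $\theta$ as the interval $[\theta,\theta+1)$ gives the model of~\cite{ABBG25}. We assume that some horizon admits a transshipment, and denote the least one by $T^*$.

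For $X\subseteq S$, let $o^T(X)$ be the maximum amount that can be sent from $S^+\cap X$ to $S^-\setminus X$ within horizon $T$. We omit $T$ when it is fixed.

\begin{theorem}[Feasibility Criterion, Klinz; see \cite{HT00}]\label{thm:criterion}
A transshipment with horizon $T$ exists if and only if $b(X)\le o^T(X)$ for all $X\subseteq S$.
\end{theorem}

If $b(X)>0$, then some path leads from $S^+\cap X$ to $S^-\setminus X$, and it alone shows $o^L(X)\ge b(X)$. Hence $T^*\le L$.

By Ford and Fulkerson~\cite{FF62}, the value of a maximum flow over time from a super-source $s^+$ to a super-sink $s^-$ is
\begin{equation}\label{eq:dual}
\min\Big\{\sum_{a=(v,w)}u_a\,(\pi_w-\pi_v-\tau_a)^+\;:\;\pi_{s^+}=0,\ \pi_{s^-}=T\Big\},
\end{equation}
where $x^+=\max\{x,0\}$. This is the dual of a minimum cost circulation problem. We call the solution of such a problem on $\Oh(n)$ nodes and $\Oh(m)$ arcs an \emph{MCF computation}. It takes $\Ot(m^2)$ time~\cite{Orl93}.

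A function $f$ on a lattice is \emph{submodular} if $f(x\vee y)+f(x\wedge y)\le f(x)+f(y)$. The functions $o^T$ are submodular~\cite{HT00}. For a submodular set function with $f(\emptyset)=0$, the \emph{base polytope} $B(f)$ consists of the vectors $x$ with $x(X)\le f(X)$ for all $X$ and equality for the ground set. Its vertices are the \emph{greedy vectors}, which list the increments of $f$ along an order of the ground set~\cite{Edm70}.

Arithmetic operations, comparisons, rounding and random choices have unit cost. As in~\cite{EN26}, the linear algebra inside the cutting plane method uses exact real arithmetic. All other numbers are rationals of polynomial length. Our algorithms always return a correct answer.

\subsection*{The Algorithm by Hoppe and Tardos}

Hoppe and Tardos reduce the problem to the following result.

\begin{theorem}[Lex-Max Flows \cite{HT00}]\label{thm:lexmax}
Suppose that sources have no incoming arcs and sinks no outgoing arcs. For every order of the terminals there is an integral flow over time whose net outflow from each initial segment $X$ is $o(X)$. A compact representation of it is computed with $\Oh(1)$ minimum cost flows and path decompositions per terminal.
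\end{theorem}

They repeatedly shift part of a terminal's balance to a new terminal, attached by an arc whose capacity and transit time are pushed to the limit of feasibility. After $\Oh(k)$ iterations, some order produces the required balances. Anapolska et al.~\cite{ABBG25} show that the relevant minimizers are nested as the parameter moves. They find each limit with at most $k$ submodular minimizations and $k$ applications of Megiddo's parametric search~\cite{Meg79}. We keep the idea of splitting terminals, but we never search for these limits.

\subsection*{The Cutting Plane Method by Vaidya}

For a positive definite matrix $H$, write $\|x\|_H=\sqrt{x^\top Hx}$.

\begin{theorem}[Volumetric Method \cite{Vai96}; see also {\cite[Section 2.3]{Bub15}}]\label{thm:vaidya}
There are an absolute constant $C\ge1$ and a procedure that maintains a polytope $P\subseteq\R^d$, a point $z\in P$ and a positive definite matrix $H$. Initially $P\supseteq[-1,1]^d$. In each round, the procedure receives a vector $g\ne0$ and replaces $P$ by a polytope containing
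\[
P\cap\{x: g^\top x\le g^\top z+\|g\|_{H^{-1}}\}.
\]
\begin{enumerate}[(i)]
\item At the start of each round, $\|x-z\|_H\le Cd$ for all $x\in P$.
\item For $0<\rho<1/2$, the volume of $P$ falls below $(2\rho)^d$ within $\Oh(d\log(d/\rho))$ rounds, which take $\Oh(d^4\log(d/\rho))$ operations in total.
\end{enumerate}
\end{theorem}

Here $z$ is the approximate volumetric center and $H$ is the Hessian of the logarithmic barrier at $z$. The method adds the constraint $g^\top x\le g^\top z+c\|g\|_{H^{-1}}$ for a constant $c>1$, and otherwise it only drops constraints.

Since (i) is less often stated, we recall why it holds. At the start of a round, the leverage scores $\sigma_i$ of the constraints sum to $d$ and are all at least a constant $\varepsilon$. Let $\eta_i\le1$ be the relative decrease of the $i$-th slack from $z$ to $x\in P$. Then $\|x-z\|_H=\|\eta\|_2$, and $\sum_i\sigma_i\eta_i$ is the derivative of the volumetric barrier at $z$ in direction $x-z$. This derivative vanishes at the exact center, and a constant number of Newton steps per update keeps its absolute value below $\frac\varepsilon2\|\eta\|_2$. Thus $\varepsilon\|\eta\|_2\le\sum_i\sigma_i|\eta_i|\le2d+\frac\varepsilon2\|\eta\|_2$, which gives (i).

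\section{Reducing Transshipments to Schedules}\label{sec:schedules}

Fix a horizon $T\ge1$ and let $M=TU$. We describe how far a terminal is open by one integer $j\in\{0,\dots,M\}$, its \emph{allowance}. For $0\le i<T$, let
\[
\kappa_i(j)=\min\{U,(j-iU)^+\}.
\]
A source $s$ with allowance $j$ may inject up to $\kappa_i(j)$ units at $(s,T-1-i)$. A sink $t$ with allowance $j$ may absorb up to $\kappa_i(j)$ units at $(t,i)$. So sources open from the end of the horizon and sinks from its beginning. A limit of $U$ or more is no restriction.

\begin{definition}[Out-Flow Function]
For $y\in\{0,\dots,M\}^S$, let $F(y)$ be the maximum flow value in the time-expanded network when each source $s$ has allowance $y_s$ and each sink $t$ has allowance $M-y_t$.
\end{definition}

Note that $F(M\one_X)=o(X)$, where $\one_X$ is the indicator vector of $X$.

\begin{lemma}\label{lem:F}
The function $F$ is integral and submodular. Increasing one coordinate by $1$ changes $F$ by $0$ or $1$ for a source, and by $0$ or $-1$ for a sink. One MCF computation evaluates $F$.
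\end{lemma}

\begin{proof}
By the max-flow min-cut theorem, $F(y)$ is the minimum of
\[
\operatorname{cap}(Z)+\sum_{s\in S^+}\sum_i\kappa_i(y_s)\,[(s,T-1-i)\notin Z]+\sum_{t\in S^-}\sum_i\kappa_i(M-y_t)\,[(t,i)\in Z]
\]
over all sets $Z$ of time-expanded nodes, where $\operatorname{cap}(Z)$ is the capacity leaving $Z$. Each summand multiplies a monotone function of one coordinate of $y$ by an oppositely monotone function of $Z$. Hence the expression is submodular in $(y,Z)$. Taking the union and intersection of optimal cuts for $y$ and $y'$ shows that $F$ is submodular.

Changing an allowance by one changes a single capacity by one, which gives the second claim.

Write an allowance as $qU+\alpha$ with $0\le\alpha<U$. It is realized by an arc of capacity $U$ and transit time $T-q$, together with an arc of capacity $\alpha$ and transit time $T-q-1$ if $\alpha>0$. These arcs come from $s^+$ for a source and lead to $s^-$ for a sink. Now apply~\eqref{eq:dual}.
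\end{proof}

\begin{definition}[Schedule]
A \emph{schedule} from $\ell$ to $h$ is a sequence $\ell=y^0\le y^1\le\dots\le y^N=h$ in which step $i$ changes at most one coordinate $s_i$. Its \emph{allocation} assigns to each terminal $s$ the value $\sum_{i:s_i=s}\big(F(y^i)-F(y^{i-1})\big)$.
\end{definition}

\begin{lemma}\label{lem:schedule}
Given a schedule from $0$ to $M\one_S$ with $N$ steps and allocation $b$, an integral transshipment is obtained by applying Theorem~\ref{thm:lexmax} once, to a network with at most $2N$ additional nodes and arcs.
\end{lemma}

\begin{proof}
Discard steps that change nothing. Step $i$ moves the allowance of $s_i$ across an interval $[j,j']$, upwards for a source and downwards for a sink. Write $j=qU+\alpha$ and $j'=q'U+\alpha'$ with $0\le\alpha,\alpha'<U$. We create new terminals of the same kind as $s_i$, each joined to $s_i$ by one arc.
\begin{itemize}
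\item If $q=q'$, we create one, with capacity $\alpha'-\alpha$ and transit time $T-q-1$.
\item If $q<q'$, we create one with capacity $U$ and transit time $T-q'$. If $\alpha'>0$, we create a second with capacity $\alpha'$ and transit time $T-q'-1$.
\end{itemize}
The original terminals become ordinary nodes.

Consider the intervals of one terminal in increasing order. By induction, the arcs created for the intervals inside $[0,j']$ jointly offer a rate of at least $U$ in $q'$ time steps, exactly $\alpha'$ in the next one, and nothing in the others. They therefore realize the allowance $j'$.

Order the new terminals by their steps, and let $X_i$ contain those of the first $i$ steps. The sources in $X_i$ and the sinks outside $X_i$ realize the allowances that define $F(y^i)$. Thus $o(X_i)=F(y^i)$ in the new network. In the lex-max flow, the terminals of step $i$ have net outflow $F(y^i)-F(y^{i-1})$. Restricting this flow to $G$ gives a transshipment for $b$.
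\end{proof}

We will build schedules recursively from the following subproblems.

\begin{definition}[Box]
A \emph{box} $(E,\ell,h,\beta)$ consists of a nonempty set $E\subseteq S$, points $\ell\le h$ of $\{0,\dots,M\}^S$ that agree outside $E$, and an integer vector $\beta$ supported on $E$. For $X\subseteq E$, let $\ell^X$ agree with $h$ on $X$ and with $\ell$ elsewhere. The box is \emph{feasible} if
\begin{equation}\label{eq:box}
\beta(X)\le F(\ell^X)-F(\ell)\qquad\text{for all }X\subseteq E,
\end{equation}
with equality for $X=E$. A \emph{solution} is a schedule from $\ell$ to $h$ with allocation $\beta$.
\end{definition}

For $T=T^*$, the box $(S,0,M\one_S,b)$ is feasible by Theorem~\ref{thm:criterion}. A feasible box with $|E|=1$ is solved by a single step. To \emph{split} a box means to replace it by a sequence of feasible boxes that lead from $\ell$ to $h$, each starting where the previous one ends, and whose vectors add up to $\beta$. Concatenating their solutions solves the original box.

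\section{A Faster Search for Parametric Minimum Cost Flows}\label{sec:locate}

Consider a digraph with $n$ nodes, $m$ arcs, positive capacities $u_a$ and integer lengths $\tau_a$ of either sign. Let $p_0\ne p_1$ be two nodes such that every node is reachable from one of them. Define
\[
\Gamma(\pi)=\sum_{a=(v,w)}u_a(\pi_w-\pi_v-\tau_a)^+,\qquad
\Phi(\delta)=\min\{\Gamma(\pi):\pi_{p_0}=0,\ \pi_{p_1}=\delta\}.
\]
The function $\Phi$ is convex and piecewise linear, possibly with exponentially many pieces. We want to find the piece that contains a hidden point. Our method combines the fixing of arcs with large reduced cost~\cite{Tar85} with random sampling in the spirit of Clarkson~\cite{Cla95}.

The function $\Gamma$ is submodular and invariant under adding a constant to all coordinates. The minimizers for a given $\delta$ form a closed lattice, which is bounded above by the reachability assumption. Let $\pi(\delta)$ be the largest minimizer, and put
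\[
c_a(\delta)=\pi_w(\delta)-\pi_v(\delta)-\tau_a\qquad\text{for }a=(v,w).
\]
To compute $\pi(\delta)$, identify $p_1$ with $p_0$, adjust the lengths of its arcs by $\delta$, and find a minimum cost circulation. By complementary slackness, $\pi(\delta)$ is given by the residual distances from $p_0$. This takes one MCF computation and $\Oh(nm)$ operations, and the result is integral for integer $\delta$.

In this section, walks and paths may traverse arcs in either direction. For a walk $Q$ from $p_0$ to $p_1$, let $\tau(Q)$ be its length, with backward arcs counted negatively. Using the same signs, the potentials telescope to give
\begin{equation}\label{eq:walk}
\delta-\tau(Q)=\sum_{a\in Q}\pm c_a(\delta)\qquad\text{for every }\delta.
\end{equation}

\begin{lemma}\label{lem:potentials}
\begin{enumerate}[(a)]
\item $|c_a(\delta')-c_a(\delta)|\le|\delta'-\delta|$ for all $a$, $\delta$ and $\delta'$.
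\item If $\delta$ is a breakpoint of $\Phi$, then some path $Q$ from $p_0$ to $p_1$ has $c_a(\delta)=0$ on all its arcs. In particular, $\delta=\tau(Q)$ is an integer.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\Delta=\delta'-\delta>0$, $\pi=\pi(\delta)$ and $\pi'=\pi(\delta')$. The vectors $\pi\wedge\pi'$ and $\pi\vee\pi'$ are feasible for $\delta$ and $\delta'$, respectively. By submodularity both are optimal, so $\pi\le\pi'$. The same argument applies to $\pi\vee(\pi'-\Delta)$ and $(\pi+\Delta)\wedge\pi'$, and it gives $\pi'-\Delta\le\pi$. Every potential thus grows by an amount in $[0,\Delta]$, and (a) follows.

(b) Suppose that the component of $p_1$ in the graph of arcs with $c_a(\delta)=0$ misses $p_0$. Shifting its potentials by a small amount of either sign changes $\Gamma$ linearly. Near $\delta$, the convex function $\Phi$ is then bounded above by an affine function that touches it at $\delta$. Hence $\Phi$ is affine near $\delta$.
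\end{proof}

\begin{theorem}[Locating a Parameter]\label{thm:locate}
Let $\delta^*\in\mathbb Z+\frac12$ be hidden in a given interval with integer endpoints. Suppose that we can test whether $\delta<\delta^*$ for integers $\delta$ in this interval. Then we can find a subinterval with integer endpoints that contains $\delta^*$ and on which $\Phi$ is affine. In expectation, this takes $\Oh(n\log^2m)$ tests, $\Oh(n\log m)$ MCF computations and $\Oh(n^2m\log m)$ further operations.
\end{theorem}

\begin{proof}
We maintain an interval $I=[\delta^-,\delta^+]$ containing $\delta^*$, of length $|I|$, and a set $A'$ that initially contains all arcs. Every test shrinks $I$ accordingly; points outside $I$ need no test. Let $\mathcal W$ be the set of walks from $p_0$ to $p_1$ in $A'$ with at most $n$ arcs. We repeat the following round.
\begin{enumerate}
\item Delete from $A'$ all arcs with $|c_a(\delta^-)|>|I|$. If $\mathcal W=\emptyset$ or $|I|=1$, return $I$.
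\item Choose $Q\in\mathcal W$ uniformly at random. Let $\delta_0$ be the point of $I$ closest to $\tau(Q)$, and test it. We describe the case $\delta_0<\delta^*$; the other is its mirror image.
\item By binary search, find consecutive members $\mu<\mu'$ of $\{|c_a(\delta_0)|:a\text{ an arc}\}\cup\{0,\infty\}$ such that $\mu<\delta^*-\delta_0<\mu'$.
\item Test $\delta_0+n\mu$. If $\delta^*>\delta_0+n\mu$, return $I$. Otherwise, bisect $I$ until $|I|<\mu/(2n)$ or $|I|=1$.
\end{enumerate}
Before the bisection we have $|I|\le n\mu$, so a round uses $\Oh(\log m)$ tests. It also uses two MCF computations. Counting walks by their length and last node allows us to sample $Q$ in $\Oh(nm)$ operations.

\emph{Correctness.} By Lemma~\ref{lem:potentials}(a), a deleted arc has $c_a\ne0$ throughout $I$. So Lemma~\ref{lem:potentials}(b) justifies returning in Step~1. If we return in Step~4, then $I\subseteq[\delta_0+n\mu,\delta_0+\mu']$. Suppose that $\delta$ is a breakpoint in the interior of $I$, and let $Q'$ be a path as in Lemma~\ref{lem:potentials}(b). Its arcs satisfy $|c_a(\delta_0)|\le\delta-\delta_0<\mu'$, and hence $|c_a(\delta_0)|\le\mu$. Applying~\eqref{eq:walk} at $\delta_0$ gives $\delta-\delta_0=\tau(Q')-\delta_0\le n\mu$, a contradiction.

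\emph{Number of rounds.} Define the \emph{level} of an arc as $|c_a(\delta^*)|$, and the level of a walk as the largest level of its arcs. Levels do not depend on the random choices. If $Q$ has level $\lambda$, then~\eqref{eq:walk} gives
\[
\mu<|\delta^*-\delta_0|\le|\delta^*-\tau(Q)|\le n\lambda.
\]
Unless the algorithm stops, every arc that survives the next Step~1 has level at most $2|I|<\mu/n<\lambda$. So only walks of strictly smaller level than $Q$ remain. As $Q$ is uniform, with probability at least $1/2$ these are at most half of $\mathcal W$. Initially $|\mathcal W|\le(2m)^{n+1}$, so the expected number of rounds is $\Oh(n\log m)$.
\end{proof}

When we apply this theorem to~\eqref{eq:dual}, we first delete the nodes that $s^+$ cannot reach. This does not change the flow value, and it ensures the reachability assumption.

\section{Monotone Families of Submodular Functions}\label{sec:parametric}

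Let $v^t$, for $t=0,\dots,\bar t$, be submodular functions on a set $E$ of size $d\ge2$. We call them a \emph{monotone family} if $v^t(\emptyset)=v^t(E)=0$ for all $t$, each $v^t(X)$ is nondecreasing in $t$, and $v^{\bar t}\ge0$. The \emph{root} of $X$ is $t(X)=\min\{t:v^t(X)\ge0\}$. We look for $t^*=\max_Xt(X)$, the least $t$ with $v^t\ge0$. The \emph{blocks} of a chain $\emptyset=X_0\subset\dots\subset X_r=E$ are the sets $X_i\setminus X_{i-1}$.

Ene and Nguyen~\cite{EN26} minimize one submodular function in a single cutting plane run, while raising an additive parameter as in~\cite{DVZ21}. We adopt this outline and their normalization, under which all queried values are nonnegative. They derive implications between elements from dual certificates. We instead merge elements directly from the shape of the polytope, and the resulting argument applies to every monotone family.

\begin{theorem}\label{thm:parametric}
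For a monotone family we can compute $t^*$, together with a chain of zeros of $v^{t^*}$ from $\emptyset$ to $E$ such that every zero of $v^{t^*}$ is a union of its blocks. In expectation, this takes $\Oh(d^2\log d)$ evaluations, $\Oh(d\log^2d)$ root computations and $\Oh(d^4\log d)$ further operations.
\end{theorem}

\begin{proof}
Let $\gamma=1/(2Cd^4)$ and $\rho=\gamma/2$. We run the procedure of Theorem~\ref{thm:vaidya} in $\R^E$. We also maintain a value $t\le t^*$, initially $0$, and a partition of $E$ into blocks, initially singletons. Each block has a representative element. The invariants are:
\begin{enumerate}[(I1)]
\item Every set $X$ with $v^t(X)\le0$ is a union of blocks and satisfies $\one_X\in P$.
\item $[-\rho,\rho]^E\subseteq P$.
\end{enumerate}
Raising $t$ preserves (I1). A round has four steps.

\emph{Step 1: merge.} As long as two representatives $i\ne j$ satisfy $\|e_i-e_j\|_{H^{-1}}<1/(2Cd)$, merge their blocks and keep one of the two representatives. If $v^t(X)\le0$, then both $\one_X$ and $0$ lie in $P$, so $\|\one_X\|_H\le2Cd$. Hence $|(e_i-e_j)^\top\one_X|<1$, which means that $X$ does not separate $i$ from $j$. Thus (I1) is preserved.

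\emph{Step 2: perturb.} Factor $H^{-1}=KK^\top$ and put $z'=z+K\xi$, with $\xi$ uniform in $[-d^{-1/2},d^{-1/2}]^E$. Then $\|z'-z\|_H\le1$. Resample until $|z'_i-z'_j|\ge\gamma$ for all distinct representatives $i$ and $j$.

After Step~1, some entry of $K^\top(e_i-e_j)$ has absolute value at least $1/(2Cd^{3/2})$. Conditioned on the other entries of $\xi$, the difference $z'_i-z'_j$ is therefore uniform on an interval of length at least $1/(Cd^2)$. A given pair fails with probability at most $2\gamma Cd^2$, so a sample succeeds with probability at least $1/2$.

\emph{Step 3: raise.} Sort the representatives $j_1,\dots,j_r$ by decreasing $z'$, and let $X_i$ be the union of the first $i$ blocks. Visit the sets $X_i$ in random order, and set $t:=t(X_i)$ whenever $v^t(X_i)<0$. This keeps $t\le t^*$. A root is computed only when it exceeds all roots of the sets visited before, which happens $\Oh(\log d)$ times in expectation. For the final $t$, compute the values $\nu_i=v^t(X_i)\ge0$. Note that $\nu_0=\nu_r=0$.

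\emph{Step 4: cut.} Put $g_{j_i}=\nu_i-\nu_{i-1}$, and let all other entries of $g$ be zero. This is a greedy vector of $v^t$ restricted to unions of blocks. Therefore
\begin{equation}\label{eq:greedy}
g^\top\one_X\le v^t(X)\qquad\text{for every union }X\text{ of blocks}.
\end{equation}
If $g=0$, then $v^t\ge0$ by~\eqref{eq:greedy} and (I1), so $t=t^*$. All $X_i$ are zeros, and by (I1) every zero is a union of blocks. We return this chain.

If $g\ne0$, we pass it to the cutting plane procedure. Since $\|g\|_1\le2\sum_i\nu_i$, we have
\[
g^\top z+\|g\|_{H^{-1}}\;\ge\;g^\top z'=\sum_{i<r}\nu_i\,(z'_{j_i}-z'_{j_{i+1}})\;\ge\;\gamma\sum_i\nu_i\;\ge\;\rho\|g\|_1.
\]
So the new polytope retains every $x\in P$ with $g^\top x\le\rho\|g\|_1$. This preserves (I2), and by~\eqref{eq:greedy} it also preserves (I1).

By (I2), the volume of $P$ never falls below $(2\rho)^d$. The algorithm must therefore stop within $\Oh(d\log d)$ rounds. Each round adds $\Oh(d)$ evaluations and an expected $\Oh(d^3)$ operations to the work of Theorem~\ref{thm:vaidya}.
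\end{proof}

The evaluation bound for finding a minimizer in the next corollary is that of~\cite{EN26}. We will need the chain as well.

\begin{corollary}\label{cor:sfm}
Let $f$ be an integral submodular function on $d$ elements with $f(\emptyset)=f(E)$. We can find a minimizer with an expected number of $\Ot(d^2)$ evaluations, namely $\Oh(d^2\log d)$, and $\Oh(d^4\log d)$ further operations. If $\emptyset$ is a minimizer, we also obtain a chain of minimizers from $\emptyset$ to $E$ such that every minimizer is a union of its blocks.
\end{corollary}

\begin{proof}
Put $v^t(X)=f(X)-f(\emptyset)+t$ for $X\notin\{\emptyset,E\}$, and $v^t(\emptyset)=v^t(E)=0$. This is a monotone family, a root costs one evaluation, and $t^*=f(\emptyset)-\min f$. If $t^*>0$, then $v^{t^*}$ has a zero other than $\emptyset$ and $E$. The chain then has at least two blocks, and $X_1$ minimizes $f$. If $t^*=0$, the zeros are exactly the minimizers.
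\end{proof}

\begin{theorem}\label{thm:horizon}
The optimal horizon $T^*$ can be computed with an expected number of $\Ot(nk)$ MCF computations, and in expected time $\Ot(m^2nk)$.
\end{theorem}

\begin{proof}
The functions $v^T=o^T-b$ for $T=0,\dots,L$ form a monotone family with $t^*=T^*$. An evaluation is one MCF computation.

To find the root of a set $X$ with $b(X)>0$, apply Theorem~\ref{thm:locate} to~\eqref{eq:dual} on $[0,L]$, with $p_0=s^+$, $p_1=s^-$ and $\delta^*=t(X)-\frac12$. The test at $\delta$ is whether $o^\delta(X)<b(X)$. On the resulting interval, $T\mapsto o^T(X)$ is affine, so interpolating and rounding up gives $t(X)$.

Theorem~\ref{thm:parametric} now uses $\Ot(k^2+nk)=\Ot(nk)$ MCF computations and $\Ot(k^4+kn^2m)$ further operations.
\end{proof}

\section{An Improved Strongly Polynomial Algorithm}\label{sec:strong}

Let $(E,\ell,h,\beta)$ be a feasible box with $|E|\ge2$. Fix $s\in E$ and let $D=E\setminus\{s\}$. For $0\le j\le M$ and $X\subseteq D$, let $y(j,X)$ be the point $\ell^X$ with coordinate $s$ replaced by $j$. Define the submodular functions
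\[
f_j(X)=F(y(j,X))-\beta(X),\qquad X\subseteq D.
\]
The key observation is that a minimizer of $f_j$ splits the box for \emph{every} value of $j$ between $\ell_s$ and $h_s$.

\begin{lemma}\label{lem:split}
Let $\ell_s\le j\le h_s$, let $W$ minimize $f_j$, and put $y=y(j,W)$. Let $\beta'$ be supported on $W\cup\{s\}$, agree with $\beta$ on $W$, and satisfy $\beta'(s)=f_j(W)-F(\ell)$. Then the boxes
\[
(W\cup\{s\},\ell,y,\beta')\qquad\text{and}\qquad(E\setminus W,y,h,\beta-\beta')
\]
are both feasible.
\end{lemma}

\begin{proof}
Consider the first box and $X\subseteq W$. The inequality for $X$ is inherited from the original box. For $X\cup\{s\}$, minimality of $W$ gives
\[
\beta'(X\cup\{s\})\le\beta(X)+f_j(X)-F(\ell)=F(y(j,X))-F(\ell),
\]
with equality for $X=W$.

Now consider the second box and $X\subseteq D\setminus W$. The inequality for $X$ reads $\beta(X)\le F(y(j,W\cup X))-F(y)$, which is the same as $f_j(W)\le f_j(W\cup X)$. For $X\cup\{s\}$, take the original inequality for $W\cup X\cup\{s\}$ and subtract the equation $\beta'(W\cup\{s\})=F(y)-F(\ell)$. Equality holds for $X=D\setminus W$.
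\end{proof}

Such a split makes progress unless $W$ is $\emptyset$ or $D$. We therefore choose $j$ so that these two sets are tied. This is the rule of Eisner and Severance~\cite{ES76} for exploring a parametric problem, which also underlies Fujishige's decomposition algorithm~\cite{Fuj80}.

\begin{lemma}\label{lem:tie}
There is an integer $j\in[\ell_s,h_s]$ with $f_j(\emptyset)=f_j(D)$. It can be found with an expected number of $\Ot(n)$ MCF computations and $\Ot(n^2m)$ further operations.
\end{lemma}

\begin{proof}
Let $\phi(j)=f_j(D)-f_j(\emptyset)$. By Lemma~\ref{lem:F}, we have $\phi(j+1)-\phi(j)\in\{0,-1\}$. Inequality~\eqref{eq:box} for $D$ gives $\phi(\ell_s)\ge0$. The equality for $E$ and the inequality for $\{s\}$ give
\[
\phi(h_s)=\beta(s)-\big(F(\ell^{\{s\}})-F(\ell)\big)\le0.
\]
Thus $\phi$ has a zero in $[\ell_s,h_s]$. By monotonicity, it suffices to find any zero in $[0,M]$ and move it to the nearest point of $[\ell_s,h_s]$.

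Let $G_0$ and $G_1$ denote $F(y(j,\emptyset))$ and $F(y(j,D))$ as functions of the allowance of $s$. Put $\psi=\pm(G_1-G_0-\beta(D))$, with the minus sign for a source and the plus sign for a sink. Then $\psi$ is nondecreasing with steps of at most one, and $\psi(0)\le0\le\psi(M)$. If $\psi(0)=0$, we are done. Otherwise, we first find the largest integer $q^*$ with $\psi(q^*U)<0$.

Consider~\eqref{eq:dual} for $G_i(qU)$, using the arcs from the proof of Lemma~\ref{lem:F}. The parameter $q$ affects only the transit time of the one arc that realizes the allowance of $s$. Give this arc length zero and replace its end at $s^+$ or $s^-$ by a new node $p_1$. Fix the potential of $p_1$ to $T-q$ for a source and to $q$ for a sink. Then merge $s^+$ and $s^-$ into a node $p_0$, subtracting $T$ from the lengths of the arcs that entered $s^-$. This writes $G_i(qU)$ as $\Phi(T-q)$ or $\Phi(q)$ in the sense of Section~\ref{sec:locate}.

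Apply Theorem~\ref{thm:locate} for $i=0$ and $i=1$, with the hidden point corresponding to $q^*+\frac12$. Each test evaluates $\psi$ and costs two MCF computations. On the intersection of the two resulting intervals, $q\mapsto\psi(qU)$ is affine, so interpolation gives $q^*$.

Between the allowances $q^*U$ and $(q^*+1)U$, only one capacity of the time-expanded network changes. By the max-flow min-cut theorem,
\[
G_i(q^*U+\alpha)=\min\{G_i(q^*U)+\alpha,\;G_i((q^*+1)U)\}\qquad\text{for }0\le\alpha\le U.
\]
Four evaluations thus determine $\psi$ on this range. It has at most three affine pieces there, and we read off an integer zero.
\end{proof}

\begin{algorithm}[ht]
\caption{Solving a Feasible Box}\label{alg:box}
\KwData{A feasible box $(E,\ell,h,\beta)$}
\KwResult{A schedule from $\ell$ to $h$ with allocation $\beta$}
\lIf{$|E|=1$}{\Return the single step from $\ell$ to $h$}
Choose $s\in E$ and find $j$ with $f_j(\emptyset)=f_j(D)$ by Lemma~\ref{lem:tie}\;
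Find a minimizer $W$ of $f_j$ by Corollary~\ref{cor:sfm}\;
\eIf{$f_j(W)<f_j(\emptyset)$}{
Solve the two boxes of Lemma~\ref{lem:split} recursively\;
\Return the concatenation of their schedules\;
}{
Solve the box $(D,y(j,\emptyset),y(j,D),\beta|_D)$ recursively\;
\Return its schedule, preceded by a step from $\ell$ and followed by a step to $h$\;
}
\end{algorithm}

\begin{lemma}\label{lem:recursion}
Algorithm~\ref{alg:box} is correct. For $|E|=d\ge2$, it handles at most $2d-3$ boxes with more than one element and returns a schedule with at most $3d-3$ steps.
\end{lemma}

\begin{proof}
In the first branch, $W\notin\{\emptyset,D\}$. The two boxes are feasible by Lemma~\ref{lem:split}, and their sizes $d_1,d_2\ge2$ satisfy $d_1+d_2=d+1$.

In the second branch, $f_j(X)\ge f_j(\emptyset)$ for all $X\subseteq D$, with equality for $X=D$. This says precisely that the box of size $d-1$ is feasible. The two additional steps change only coordinate $s$. Together they allocate $F(h)-F(\ell)-\beta(D)=\beta(s)$ to it.

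The bounds hold for $d=2$, where the second branch is taken. For larger $d$ they follow by induction. In the first branch we have $1+(2d_1-3)+(2d_2-3)=2d-3$ and $(3d_1-3)+(3d_2-3)=3d-3$. The second branch adds one box and two steps to the bounds for $d-1$.
\end{proof}

\begin{theorem}\label{thm:main}
An integral quickest transshipment can be computed with an expected number of $\Ot(k^3+nk)$ MCF computations, and in expected time $\Ot(m^2k^3+m^2nk)$.
\end{theorem}

\begin{proof}
Compute $T=T^*$ by Theorem~\ref{thm:horizon}, and apply Algorithm~\ref{alg:box} to $(S,0,M\one_S,b)$. By Lemma~\ref{lem:recursion}, it handles fewer than $2k$ boxes with more than one element. By Corollary~\ref{cor:sfm} and Lemma~\ref{lem:tie}, each costs $\Ot(k^2+n)$ MCF computations and $\Ot(k^4+n^2m)$ further operations in expectation.

The schedule has fewer than $3k$ steps. Lemma~\ref{lem:schedule} turns it into an integral transshipment with $\Oh(k)$ MCF computations and $\Oh(k)$ path decompositions, each of the latter taking $\Oh(nm)$ time. An MCF computation takes $\Ot(m^2)$ time and $k\le n\le m+1$, so the total is $\Ot(m^2k^3+m^2nk)$.
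\end{proof}

\section{Splitting All Terminals at Once}\label{sec:weak}

The term $k^3$ arises because one minimization may remove only one terminal from a large box. We now halve all sides of a box simultaneously, using one submodular flow computation.

A \emph{submodular flow} in a digraph is a vector of arc values within given bounds whose vector of net outflows lies in $B(f)$, for a submodular function $f$ that vanishes on the empty and the full node set. For integer data, these flows form an integral polytope~\cite{EG77}.

\begin{theorem}[Submodular Flows {\cite[Section 11.3]{LSW15}}]\label{thm:subflow}
Consider a digraph with $\Oh(d)$ nodes and arcs, with integer costs, bounds and function values of absolute value at most $R$. A minimum cost submodular flow can be found, with constant probability, using $\Oh(d^2\log(dR))$ evaluations and $d^3\log^{\Oh(1)}(dR)$ further operations.
\end{theorem}

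\begin{lemma}\label{lem:halve}
A feasible box $(E,\ell,h,\beta)$ with $|E|=d\ge2$ can be split into at most $2d$ boxes, with sets $E_1,\dots,E_r$, such that
\[
\sum_i(|E_i|-1)\le d-1
\]
and each new side in direction $s$ has length at most $\lceil(h_s-\ell_s)/2\rceil$. In expectation, this takes $\Oh(d^2\log(dM))$ MCF computations and $d^4\log^{\Oh(1)}(dM)$ further operations.
\end{lemma}

\begin{proof}
Let $\hat E$ contain two copies $s'$ and $s''$ of every $s\in E$, representing the lower and the upper half of its side. For $Y\subseteq\hat E$, let $y(Y)$ agree with $\ell$ outside $E$, and for $s\in E$ put
\[
y(Y)_s=\begin{cases}h_s&\text{if }s''\in Y,\\ \lfloor(\ell_s+h_s)/2\rfloor&\text{if }s'\in Y\text{ and }s''\notin Y,\\ \ell_s&\text{otherwise.}\end{cases}
\]
Define
\[
f(Y)=F(y(Y))-F(\ell)+(M+1)\,\big|\{s:s''\in Y,\ s'\notin Y\}\big|.
\]

\emph{Submodularity.} Say that $Y$ and $Y'$ \emph{cross} at $s$ if one contains only the copy $s'$ and the other only the copy $s''$. We have $y(Y\cup Y')=y(Y)\vee y(Y')$. Moreover, $y(Y\cap Y')$ differs from $y(Y)\wedge y(Y')$ only in coordinates where the sets cross. By Lemma~\ref{lem:F}, each such coordinate changes $F$ by at most $M$. The last term of $f$ is submodular and contributes a surplus of $M+1$ for each such coordinate. Hence $f$ is submodular, and the inequality is strict for sets that cross.

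\emph{The polytope.} Let
\[
\mathcal P=\{x\in B(f):x(s')+x(s'')=\beta(s)\text{ for all }s\in E\}.
\]
Summing the two copies maps $B(f)$ onto the base polytope of $X\mapsto F(\ell^X)-F(\ell)$, as one sees from greedy vectors for orders in which the copies are consecutive. Since the box is feasible, $\mathcal P\ne\emptyset$.

Subtracting $\beta(s)$ at each $s''$ identifies $\mathcal P$ with the polytope of submodular flows on the arcs $(s',s'')$, with flow values $x(s')$. Thus $\mathcal P$ is integral. The inequalities for $\{s'\}$ and $\hat E\setminus\{s'\}$ show that $-M-1\le x(s')\le M$ on $\mathcal P$.

\emph{Finding a vertex.} Choose independent uniform weights $w_s\in\{1,\dots,4d(M+1)\}$, and maximize $\sum_sw_sx(s')$ over $\mathcal P$ by Theorem~\ref{thm:subflow}. The optimum is unique with probability at least $1/2$, by the isolation argument of~\cite{KS01}. Indeed, fix all weights except $w_s$. The optimal value is then a convex function of $w_s$ with integer slopes in $[-M-1,M]$, so it has at most $2M+1$ breakpoints. Unless $w_s$ is one of them, $x(s')$ is constant on the optimal face. A union bound over $s$ gives the claim.

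Suppose that we have found the unique optimum $x$, which is an integral vertex. Call $Y$ \emph{tight} if $x(Y)=f(Y)$. Corollary~\ref{cor:sfm}, applied to $f-x$, yields a chain $\emptyset=Y_0\subset\dots\subset Y_r=\hat E$ of tight sets such that every tight set is a union of its blocks. The chain has two properties.
\begin{enumerate}[(a)]
\item \emph{Each $s'$ lies in an earlier block than $s''$.} Some tight set contains $s'$ but not $s''$, since otherwise moving a small amount from $s''$ to $s'$ would improve $x$. So the two copies lie in different blocks. Two tight sets satisfy the submodular inequality with equality and hence cannot cross. Therefore no $Y_i$ contains $s''$ without $s'$.
\item \emph{$r\ge d+1$.} The constraints active at the vertex $x$ have rank $2d$. The tight sets span a space of dimension at most $r$, and the pair equations span one of dimension $d$. Both spaces contain $\one_{\hat E}$, so $2d\le r+d-1$.
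\end{enumerate}
Membership of $x$ in $\mathcal P$ can be checked by Corollary~\ref{cor:sfm}, and integrality, (a) and (b) can be checked directly. If a check fails, we start again. The expected number of attempts is constant.

\emph{The split.} Let $E_i$ consist of the terminals with a copy in $Y_i\setminus Y_{i-1}$. By (a) this copy is unique; let $\beta_i(s)$ be its $x$-value. For $X\subseteq Y_i\setminus Y_{i-1}$, property (a) shows that the last term of $f$ vanishes on both $Y_{i-1}$ and $Y_{i-1}\cup X$. Since $Y_{i-1}$ is tight,
\[
x(X)\le F(y(Y_{i-1}\cup X))-F(y(Y_{i-1})),
\]
with equality for the whole block. So the boxes $(E_i,y(Y_{i-1}),y(Y_i),\beta_i)$ are feasible. Their sides are halves of the original sides, and their vectors add up to $\beta$. Finally, (b) gives $\sum_i(|E_i|-1)=2d-r\le d-1$.
\end{proof}

\begin{theorem}\label{thm:weak}
An integral quickest transshipment can be computed with an expected number of $\Oh(k^2\log^2L)$ minimum cost flow computations, on networks with $\Oh(m+k\log L)$ arcs, and $(k^4+kmn)\log^{\Oh(1)}L$ further operations.
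\end{theorem}

\begin{proof}
Find $T=T^*$ by Theorem~\ref{thm:parametric}, computing roots by binary search on $[0,L]$. This stays within the stated bounds, and $M\le L^2$.

Start with the box $(S,0,M\one_S,b)$ and perform $\lceil\log_2M\rceil$ phases. In each phase, apply Lemma~\ref{lem:halve} to every box with more than one element. The sum of $|E|-1$ over all boxes never exceeds $k-1$, so the boxes treated in one phase have total size less than $2k$. A phase therefore uses $\Oh(k^2\log L)$ MCF computations and $k^4\log^{\Oh(1)}L$ further operations in expectation, and it creates $\Oh(k)$ boxes.

Afterwards, every box with $|E|\ge2$ has sides of length at most one. For $s\in E$, feasibility gives
\[
F(\ell^{\{s\}})-F(\ell)\;\ge\;\beta(s)\;\ge\;F(h)-F(\ell^{E\setminus\{s\}}).
\]
By Lemma~\ref{lem:F}, the two outer integers differ by at most one. Hence~\eqref{eq:box} holds with equality for $X=\{s\}$ or for $X=E\setminus\{s\}$. For this $X$, the boxes $(X,\ell,\ell^X,\beta|_X)$ and $(E\setminus X,\ell^X,h,\beta|_{E\setminus X})$ are feasible, directly from~\eqref{eq:box}. Repeating this leaves only boxes with one element, after $\Oh(k)$ MCF computations in total.

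The resulting schedule has $\Oh(k\log L)$ steps, and Lemma~\ref{lem:schedule} completes the proof.
\end{proof}

With an almost-linear time minimum cost flow algorithm~\cite{BCK23}, the expected runtime in Theorem~\ref{thm:weak} is $(k^2m^{1+o(1)}+k^4+kmn)\log^{\Oh(1)}L$.

\section{Conclusion and Outlook}

We have shown that integral quickest transshipments can be computed in expected time $\Ot(m^2k^3+m^2nk)$. Up to logarithmic factors in the input numbers, they also require no more minimum cost flows than the best known feasibility test.

It remains open whether the term $k^3$ in Theorem~\ref{thm:main} can be reduced to $k^2$. That would give a strongly polynomial runtime of $\Ot(m^2nk)$, the same as for the horizon alone. It would suffice to split a box, at about the cost of one submodular minimization and $|E|$ parametric searches, so that every part is smaller by a constant factor and the sum of $|E|-1$ does not grow. Lemma~\ref{lem:halve} controls this sum, but it shrinks the sides rather than the sets. We also leave open whether the same bounds can be achieved deterministically.

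\end{document}
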